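\documentclass[fleqn,preprint]{elsarticle}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\noindent {\bf Proof.\,}}{\qed\medskip}

\def\MC{\textsc{Matching Cut}}
\def\PMC{\textsc{Perfect Matching Cut}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}

\begin{document}

\begin{frontmatter}

\title{A complexity trichotomy for Matching Cut in (bipartite) graphs of fixed radius and diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\MC\ asks whether the vertices of a graph can be split into two non-empty parts so that the edges between the parts form a matching. Le and Le proved that the problem becomes $\NP$-complete at diameter~$3$, and at diameter~$4$ for bipartite graphs. We show that these two threshold cases can be solved in time $2^{O(\sqrt n)}$. At every larger diameter, in contrast, 3-SAT reduces to the problem with only a linear number of vertices. Under the Satisfiability Hypothesis of Stearns and Hunt, this determines the optimal power of $n$ in the exponent of the running time for every diameter.

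We also settle the case of bipartite graphs of radius~$3$, which was open. Here \MC\ is polynomial-time solvable if the diameter is at most~$4$, and $\NP$-complete once diameter~$5$ is allowed. This completes the classification for all combinations of radius and diameter. Finally, we prove that \PMC\ is $\NP$-complete for graphs of diameter at most~$3$ and for bipartite graphs of diameter at most~$4$, which closes the gaps in the diameter dichotomies for that problem.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $G=(V,E)$ be a graph, and split $V$ into two non-empty sets. If no two of the edges running between the sets share an endvertex, then these edges form a \emph{matching cut} of $G$.

We will mostly use an equivalent description by colors. A coloring of $V$ with red and blue is \emph{valid} if no vertex has two neighbors of the color opposite to its own. The matching cuts of $G$ are the sets of bichromatic edges of the valid colorings that use both colors. The notion goes back to Graham~\cite{Graham}, and it gives rise to the following problem.

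\medskip\noindent
\fbox{
\begin{minipage}{.955\textwidth}
\MC\\[.5ex]
\begin{tabular}{l l}
{\em Instance:}& A graph $G$ on $n$ vertices.\\
{\em Question:}& Is there a valid coloring of $G$ that uses both colors?\\
\end{tabular}
\end{minipage}
}

\medskip\noindent
We study how the time needed for this problem depends on the radius and the diameter of $G$.

\subsection{Previous results}
Chv\'atal~\cite{Chvatal84} proved that \MC\ is $\NP$-complete, and Borowiecki and Jesse-J\'ozefczyk~\cite{BJ08} gave a polynomial-time algorithm for diameter~$2$. Our starting point is the dichotomy of Le and Le~\cite{LeL19}. They proved $\NP$-completeness for every fixed diameter $d\ge3$. For bipartite graphs they proved polynomial-time solvability for $d\le3$ and $\NP$-completeness for $d\ge4$.

Lucke, Paulusma and Ries~\cite{LPR22} later extended the polynomial case from diameter~$2$ to radius~$2$. For bipartite graphs this leaves radius~$3$, which is recorded as open by Lucke~\cite{Lucke25}. The minimization version is known to be $\NP$-hard for bipartite graphs of radius~$3$ and diameter~$4$~\cite{LMO}.

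Concerning exact algorithms, \MC\ can be written as a 3-SAT instance with one variable per vertex~\cite{KKL20}, and conversely 3-SAT reduces to it with a linear number of vertices~\cite{KratschL16}. Preprints from October 2026 announce algorithms for 3-SAT with running time $2^{o(n)}$, and thus the failure of the Exponential Time Hypothesis; see~\cite{OpenAI26,AfterETH}. They do not save a fixed power of $n$ in the exponent. We therefore state lower bounds under the weaker \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{StearnsH90}; see also~\cite{SH26}. It says that for no $\delta>0$ can 3-SAT with $m$ clauses be solved in time $2^{O(m^{1-\delta})}$.

The reductions in~\cite{LeL19} square the number of vertices. So they leave room for any running time between roughly $2^{\sqrt n}$ and $2^n$. We know of no earlier algorithm for \MC\ with running time $2^{O(n^{1-\delta})}$ in graphs of diameter~$3$. For \textsc{3-Coloring} in graphs of diameter~$3$ such algorithms do exist~\cite{DPR22,GKS26}, but they do not meet the known lower bound~\cite{MS16}.

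\PMC\ asks for a coloring in which every vertex has \emph{exactly} one neighbor of the opposite color. It is polynomial-time solvable for diameter at most~$2$~\cite{LPR23} and $\NP$-complete for diameter~$4$ (see~\cite{LPR24}). The case of diameter~$3$ is open~\cite{LLPR}. For bipartite graphs, the known bounds on the diameter are $3$ on the polynomial side and $8$ on the hard side~\cite{Lucke25}.

\subsection{Our contributions}
We refine the dichotomy of Le and Le to a trichotomy that takes the radius into account as well. Consider the graphs of radius at most $r$ and diameter at most $d$, where $r\le d\le 2r$. The complexity of \MC\ is as follows.

\begin{center}\small
\begin{tabular}{l|l|l}
 & all graphs & bipartite graphs\\ \hline
polynomial time & $r\le2$ & $r\le2$, or $r=3$ and $d\le4$\\
$\NP$-complete, exponent $1/2$ & $r=d=3$ & $r=d=4$\\
$\NP$-complete, exponent $1$ & $r\ge3$ and $d\ge4$ & $r\ge3$ and $d\ge5$
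\end{tabular}
\end{center}

\noindent
Here \emph{exponent $a$} means that the problem can be solved in time $2^{O(n^a)}$, but, assuming SH, not in time $2^{O(n^{a-\delta})}$ for any $\delta>0$. The table combines~\cite{LeL19,LPR22} with the following new results, none of which depends on a hypothesis.

\begin{itemize}
\item 3-SAT with $m$ clauses reduces to \MC\ in graphs with $O(m)$ vertices, radius at most $3$ and diameter at most $4$. The same holds for bipartite graphs of radius at most $3$ and diameter at most $5$ (Theorem~\ref{thm:hard}).
\item \MC\ can be solved in polynomial time in bipartite graphs of radius at most $3$ and diameter at most $4$ (Theorem~\ref{thm:poly}). This class properly contains the polynomial bipartite class of~\cite{LeL19}.
\item \MC\ can be solved in time $2^{O(\sqrt n)}$ in graphs of diameter at most $3$ and in bipartite graphs of diameter at most $4$ (Theorem~\ref{thm:sqrt}).
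\item \PMC\ is $\NP$-complete in the two classes of the previous item (Theorem~\ref{thm:pmc}).
\end{itemize}

Theorem~\ref{thm:sqrt} also provides a reduction to 3-SAT with $O(\sqrt n)$ variables. Together with the algorithm announced in~\cite{OpenAI26}, it yields running time $2^{o(\sqrt n)}$ (Corollary~\ref{cor:faster}). No other result of ours relies on that preprint.

Several of our tools come from earlier work. The forcing rules and the reduction of monochromatic components to 2-SAT are due to Le and Le~\cite{LeL19}, and so is the pattern of pairwise linked cliques that we adapt in Section~\ref{sec:pmc}. Using cliques and bicliques as monochromatic gadgets is standard. The idea of branching at vertices with large first or second neighborhoods is borrowed from the work on \textsc{3-Coloring}~\cite{DPR22}.

\subsection{Notation and terminology}
Graphs are finite, simple and connected. We write $N(v)$ for the set of neighbors of $v$, and put $N[v]=N(v)\cup\{v\}$ and $N[S]=\bigcup_{v\in S}N[v]$. The \emph{eccentricity} of a vertex is its largest distance to another vertex. The \emph{radius} and the \emph{diameter} are the smallest and the largest eccentricity. A \emph{biclique} $(X,Y)$ is a complete bipartite graph with sides $X$ and $Y$. The color opposite to $c$ is denoted by $\bar c$.

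The following well-known fact is immediate from the definition of a valid coloring.

\begin{fact}\label{fact:mono}
In a valid coloring, a vertex with two neighbors of color $c$ has color $c$, and two vertices with three common neighbors have the same color. Hence every subgraph $K_{p,q}$ with $p\ge2$ and $q\ge3$ is monochromatic.
\end{fact}

Section~\ref{sec:hard} contains the linear reductions. In Section~\ref{sec:poly} we set up the forcing rules and give the polynomial-time algorithm. The $2^{O(\sqrt n)}$-time algorithm is developed in Section~\ref{sec:sqrt}. Section~\ref{sec:pmc} deals with perfect matching cuts, and Section~\ref{sec:con} states two open questions.

\section{Matching Cut in graphs of diameter $d\ge4$ and bipartite graphs of diameter $d\ge5$}\label{sec:hard}

Let $\varphi$ be a formula with clauses $\ell_{j,1}\lor\ell_{j,2}\lor\ell_{j,3}$, $1\le j\le m$, in which every variable occurs. We build a graph $G$ in four steps. Blue will stand for true.

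\begin{enumerate}
\item For every variable $x$ and each $\ell\in\{x,\neg x\}$, take a biclique $L_\ell=(\{p_\ell,p'_\ell\},Q_\ell)$. The set $Q_\ell$ consists of three dummy vertices and one vertex $q_{j,k}$ for each pair $(j,k)$ with $\ell_{j,k}=\ell$.
\item For every $j$, take new vertices $p_{j,1},p_{j,2},q_j$ and add the path
\[ q_{j,1}\,p_{j,1}\,q_j\,p_{j,2}\,q_{j,2}. \]
Let $P$ be the set of all vertices $p_\ell,p'_\ell,p_{j,k}$, and let $Q$ be the set of all other vertices created so far.
\item Partition $P$ into the pairs $\{p_x,p_{\neg x}\}$ and singletons. For each part, add a new vertex adjacent to the members of that part, and let $A'$ be the set of these new vertices. Do the same for $Q$, using the pairs $\{q_j,q_{j,3}\}$, and call the resulting set $B'$.
\item Take new vertices $u,u',w$, and a new vertex $w_\ell$ for every literal $\ell$. Let $B''$ consist of $w$ and all $w_\ell$. Form the bicliques $A=(\{u,u'\},A')$ and $B=(B'',B')$. Finally, add the edge $uw$ and all edges $p'_\ell w_\ell$.
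\end{enumerate}

Let $G^+$ arise from $G$ by completing each of $A$ and $B$ to a clique. Both graphs have $O(m)$ vertices and can be constructed in polynomial time.

\begin{lemma}\label{lem:distances}
$G$ is bipartite and has radius at most $3$ and diameter at most $5$. The graph $G^+$ has radius at most $3$ and diameter at most $4$.
\end{lemma}
\begin{proof}
The sets $V_1=P\cup\{u,u'\}\cup B'$ and $V_2=Q\cup A'\cup B''$ form a bipartition of $G$. Every vertex of $V_1$ is within distance $2$ of $u$, through $A'$ or through $w$. Every vertex of $V_2$ is within distance $2$ of $w$, through $B'$ or through $u$. Since $uw$ is an edge, $u$ has eccentricity at most $3$ and $G$ has diameter at most $5$.

In $G^+$ the eccentricity of $u$ is still at most $3$. The clique $A$ dominates $P$, so any two vertices of $P\cup A$ are within distance $3$. The same holds for $Q\cup B$. Every vertex of $P\cup A$ is within distance $2$ of \emph{some} vertex of $B$, through a neighbor in $Q$ or through $u$. Every vertex of $Q\cup B$ is within distance $2$ of \emph{all} vertices of $B$. Hence $G^+$ has diameter at most $4$.
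\end{proof}

\begin{lemma}\label{lem:equiv}
The following are equivalent: $\varphi$ is satisfiable; $G^+$ has a matching cut; $G$ has a matching cut.
\end{lemma}
\begin{proof}
Suppose we have a satisfying assignment. Color $A$ red and $B$ blue. Color $L_\ell$ blue if and only if $\ell$ is true, and give $p_{j,k}$ the color of $q_{j,k}$. Color $q_j$ blue if and only if at least one of $p_{j,1},p_{j,2}$ is blue. We check that this coloring of $G^+$ is valid.
\begin{itemize}
\item A vertex of $L_\ell$ can differ in color only from its neighbors in $A\cup B$. It has one such neighbor, except for $p'_\ell$, which has one red and one blue.
\item If $p_{j,k}$ is blue, then so is $q_j$, and the only red neighbor of $p_{j,k}$ is in $A'$. If $p_{j,k}$ is red, its only possible blue neighbor is $q_j$.
\item If $q_j$ is red, its only blue neighbor is in $B'$. If $q_j$ is blue, its only possible red neighbor is one of $p_{j,1},p_{j,2}$.
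\item A vertex of $A$ or $B$ has at most one neighbor outside its clique, unless it was created for a pair in Step~3. Exactly one of $p_x,p_{\neg x}$ is blue. At most one of $q_j,q_{j,3}$ is red, because clause $j$ is satisfied.
\end{itemize}
So $G^+$ has a matching cut. Every valid coloring of $G^+$ is also valid for its spanning subgraph $G$.

Now consider a valid coloring of $G$ that uses both colors. By Fact~\ref{fact:mono}, the bicliques $A$, $B$ and $L_\ell$ are monochromatic, and we may assume that $A$ is red. The same fact gives:
\begin{itemize}
\item[$(*)$] if $q_{j,1}$ and $q_{j,2}$ are red, then $p_{j,1}$, $p_{j,2}$ and $q_j$ are red.
\end{itemize}
If $B$ were red, then every $p'_\ell$ would have two red neighbors. All $L_\ell$ would be red, and by $(*)$ so would the whole graph. Thus $B$ is blue.

The vertices $p_x$ and $p_{\neg x}$ have a common red neighbor, so $L_x$ and $L_{\neg x}$ are not both blue. Hence there is an assignment making $\ell$ true whenever $L_\ell$ is blue. If it falsified clause $j$, then $q_{j,1},q_{j,2},q_{j,3}$ would be red, and so would $q_j$ by $(*)$. But $q_j$ and $q_{j,3}$ have a common blue neighbor, a contradiction.
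\end{proof}

To obtain diameter exactly $d$, we attach a chain of bicliques as in~\cite{LeL19}. Let $T_0$ be a set of three vertices of $A'$. Add independent sets $T_1,T_2,\ldots$ of three new vertices each, and join $T_i$ completely to $T_{i-1}$. This preserves bipartiteness. It also preserves the answer, since the new vertices must and can take the color of $A$. Each new set raises the diameter by at most one, and after $k$ sets the diameter is at least $k$. So any prescribed diameter $d\ge4$ for $G^+$, or $d\ge5$ for $G$, is reached after at most $d$ sets. With Lemmas~\ref{lem:distances} and~\ref{lem:equiv} this proves

\begin{theorem}\label{thm:hard}
For each of the following classes, \MC\ is $\NP$-complete, by a reduction that maps 3-SAT instances with $m$ clauses to graphs with $O(m)$ vertices:
\begin{itemize}
\item graphs of radius at most $3$ and diameter at most $4$;
\item bipartite graphs of radius at most $3$ and diameter at most $5$;
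\item graphs of any fixed diameter $d\ge4$, and bipartite graphs of any fixed diameter $d\ge5$.
\end{itemize}
\end{theorem}

\section{Matching Cut in bipartite graphs of radius 3 and diameter at most 4}\label{sec:poly}

We begin with the forcing rules and a lemma that both of our algorithms use.

\subsection{Forcing rules and a reduction to satisfiability}

A \emph{state} $\sigma$ is a red-blue coloring of some of the vertices of $G$. Its set of uncolored vertices is denoted by $U$. A \emph{solution} of $\sigma$ is a valid coloring of $G$ that extends $\sigma$. An edge is \emph{cut} in $\sigma$ if one end is colored red and the other blue. We use the rules of~\cite{LeL19} in the following form.

\begin{description}
\item[(R1)] If a colored vertex has two neighbors of the opposite color, discard the state.
\item[(R2)] If $v\in U$ has two neighbors of color $c$, give $v$ color $c$.
\item[(R3)] If $v\in U$ is adjacent to an end $z$ of a cut edge, give $v$ the color of $z$.
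\end{description}

A state discarded by (R1) has no solution, and (R2) and (R3) do not change the set of solutions. To \emph{close} a state is to apply the rules exhaustively, which takes polynomial time. A state to which no rule applies is \emph{closed}.

\begin{fact}\label{fact:closed}
In a closed state,
\begin{itemize}
\item[(a)] every uncolored vertex has at most one red and at most one blue neighbor;
\item[(b)] all neighbors of the ends of a cut edge are colored.
\end{itemize}
\end{fact}

The next lemma combines the 2-SAT argument of~\cite{LeL19}, which corresponds to the case $K=\emptyset$, with the encoding of~\cite{KKL20}.

\begin{lemma}\label{lem:sat}
Let $\sigma$ be a state, let $F$ be a set of pairs of uncolored vertices, and let $K\subseteq U$. Suppose that each end of each edge of $G[U]$ outside $F$ is connected, in the graph $(U,F)$, to a vertex of $K$. Then we can construct in polynomial time a 3-CNF formula with at most $|K|$ variables that is satisfiable if and only if $\sigma$ has a solution in which all pairs of $F$ are monochromatic.
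\end{lemma}
\begin{proof}
Regard the color of each vertex in $U$ as a Boolean variable, and the colors fixed by $\sigma$ as constants. For every path $abc$ in $G$, write two clauses which forbid that $a$ and $c$ both differ from $b$. For every pair in $F$, write two binary clauses expressing equality. The satisfying assignments are exactly the required solutions.

A clause with three variables comes from a path in $G[U]$. If one of the two edges of this path is in $F$, then the clause follows from the equalities, and we delete it. Otherwise all three vertices are connected to $K$ in $(U,F)$, and we replace each of them in this clause by a vertex of $K$ from its component. The new formula is equivalent to the old one, and the variables outside $K$ occur only in clauses with at most two literals.

Eliminate these variables one at a time by resolution~\cite{DavPut}. That is, replace the clauses containing the variable by all their non-tautological resolvents on it, and remove duplicates. This preserves satisfiability. Every resolvent has at most two literals, so there are never more than $O(n^2)$ of them.
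\end{proof}

\subsection{The polynomial-time algorithm}

Let $G$ be bipartite with bipartition $(V_1,V_2)$ and diameter at most $4$, and let $u\in V_1$ have eccentricity at most $3$. By parity, every other vertex of $V_1$ has a neighbor in $N(u)$. Also, any vertex of $V_1$ and any vertex of $V_2$ are at distance $1$ or $3$.

Suppose that $G$ has a valid coloring $\gamma$ using both colors, with $u$ red. To \emph{reveal} a vertex $z$ means to color $N[z]$ as in $\gamma$. There are at most $2n$ possible outcomes, so an algorithm can try them all. Starting with no vertex colored, reveal $u$ and one end of a bichromatic edge of $\gamma$, and close the state. Call the result $\sigma_0$.

In this subsection, every state is a closed extension of $\sigma_0$ that has $\gamma$ as a solution, and `red' and `blue' refer to $\gamma$. An edge is \emph{hidden} in a state if it is bichromatic in $\gamma$ and both its ends are uncolored. We show that all hidden edges disappear after a constant number of further vertices have been revealed.

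\begin{lemma}\label{lem:anchor}
Every uncolored vertex of $V_1$ has a colored red neighbor. If $yx$ is a hidden edge with $y$ red, then $y\in V_1$, the vertex $y$ has exactly one colored neighbor, and $x$ has at most one.
\end{lemma}
\begin{proof}
An uncolored vertex of $V_1$ has a neighbor $z\in N(u)$, and $z$ is colored. If $z$ were blue, then $uz$ would be cut, contrary to Fact~\ref{fact:closed}(b).

Let $yx$ be hidden with $y$ red. The only red neighbor of $x$ is $y$, which is uncolored. Hence $x\notin V_1$, and so $y\in V_1$. All colored neighbors of $y$ are red and all colored neighbors of $x$ are blue. Fact~\ref{fact:closed}(a) gives the rest.
\end{proof}

\begin{lemma}\label{lem:round}
Let $yx$ be hidden in $\sigma$. Let $Z$ consist of $y$, $x$ and their colored neighbors, and let $\sigma'$ arise from $\sigma$ by revealing all vertices of $Z$ and closing. Then the blue end of every edge hidden in $\sigma'$ has a neighbor that is colored in $\sigma'$ but not in $\sigma$.
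\end{lemma}
\begin{proof}
Let $y'x'$ be hidden in $\sigma'$, and name the ends so that $y,y'$ are red and $x,x'$ are blue. Then $y\in V_1$ and $x'\in V_2$. They are not adjacent, since $x'$ is uncolored in $\sigma'$. So there is a path $y\,a\,b\,x'$. Note that $a$ is colored in $\sigma'$ and that $b\in V_1$.

First, $b\ne y'$. Indeed, by Lemma~\ref{lem:anchor}, $y'$ has exactly one colored neighbor in $\sigma$ and exactly one in $\sigma'$, and these must coincide. If $b=y'$, this neighbor is $a$. Then $a\in Z$ and $y'$ is colored in $\sigma'$, a contradiction. As $y'$ is the only red neighbor of $x'$, it follows that $b$ is blue.

Second, $a=x$. Suppose not. Then $a$ is red, and it is the only red neighbor of $b$. If $b$ is colored in $\sigma$, then $ab$ is cut in $\sigma'$. If $b$ is uncolored in $\sigma$, then $a$ is colored in $\sigma$ by Lemma~\ref{lem:anchor}. So $a\in Z$, and again $ab$ is cut in $\sigma'$. In both cases $x'$ is colored in $\sigma'$ by Fact~\ref{fact:closed}(b), a contradiction.

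Thus $b$ is a neighbor of $x$ and is colored in $\sigma'$. It is not colored in $\sigma$, since otherwise $b\in Z$ and $x'$ would be colored in $\sigma'$.
\end{proof}

Apply Lemma~\ref{lem:round} to $\sigma_0$ and then to the resulting state, stopping early if there is no hidden edge. The final state has no hidden edge. Otherwise the blue end of such an edge would have gained a colored neighbor in each of the two rounds, contrary to Lemma~\ref{lem:anchor}.

The algorithm tries all ways to carry out at most three stages, each of which reveals at most four vertices and then closes the state. This produces polynomially many states. For each of them that uses both colors, it applies Lemma~\ref{lem:sat} with $F=E(G[U])$ and $K=\emptyset$, and it accepts if the formula, which has no variables, is true. If the algorithm accepts, then $G$ has a matching cut. Conversely, if $\gamma$ exists, then one of the states has $\gamma$ as a solution and has no hidden edge, so the algorithm accepts. We have proved

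\begin{theorem}\label{thm:poly}
\MC\ can be solved in polynomial time in bipartite graphs of radius at most $3$ and diameter at most $4$.
\end{theorem}

\section{Matching Cut in graphs of diameter 3 and bipartite graphs of diameter 4}\label{sec:sqrt}

We treat the two classes together. If $G$ has diameter at most $3$, put $V_1=V_2=V$. Otherwise $G$ is bipartite of diameter at most $4$, and we let $(V_1,V_2)$ be its bipartition. In both cases $V=V_1\cup V_2$, and
\begin{itemize}
\item[(p1)] all neighbors of a vertex of $V_i$ lie in $V_{3-i}$;
\item[(p2)] every vertex of $V_1$ is within distance $3$ of every vertex of $V_2$.
\end{itemize}

The idea is as follows. Let $p$ be the number of vertices at which an edge of $G[U]$ could still become bichromatic. Property (p2) will supply a step with at most four branches, each of which colors, or gives a new colored neighbor to, $\Omega(\sqrt p)$ of these vertices. This can happen only a constant number of times to each vertex. One exceptional configuration needs a separate rule, which turns out to be cheap.

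\subsection{Cells and probes}

Fix a closed state $\sigma$. From now on, `red' and `blue' refer to $\sigma$ unless a solution is mentioned. An ordered pair $(y,x)$ of adjacent uncolored vertices is \emph{open} if $y$ has no blue neighbor and $x$ has no red neighbor. An edge of $G[U]$ is \emph{loose} if one of its two orientations is open, and \emph{rigid} otherwise. The ends of loose edges are called \emph{active}. A \emph{cell} is the vertex set of a component of the graph on $U$ formed by the rigid edges.

If a solution makes $y$ red and $x$ blue, where $yx$ is an edge of $G[U]$, then $(y,x)$ is open. Hence \emph{every cell is monochromatic in every solution}.

A \emph{type} is one of the four pairs $t=(c,i)$, where $c$ is a color and $i\in\{1,2\}$. Its \emph{partner} is $\bar t=(\bar c,3-i)$. Define
\begin{align*}
W_{(\red,i)}&=\{y\in V_i\mid (y,x)\text{ is open for some }x\},\\
W_{(\blue,i)}&=\{x\in V_i\mid (y,x)\text{ is open for some }y\}.
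\end{align*}
These four sets need not be disjoint. The definitions, Fact~\ref{fact:closed}(a) and (p1) give:
\begin{itemize}
\item[(w1)] a vertex of $W_{(c,i)}$ has at most one colored neighbor, and such a neighbor has color $c$;
\item[(w2)] for every loose edge $vz$ there is a type $t$ with $v\in W_{\bar t}$ and $z\in W_t$;
\item[(w3)] $W_t=\emptyset$ if and only if $W_{\bar t}=\emptyset$.
\end{itemize}

In addition, put $W_0=U$. Let $\kappa(v)$ be the number of colored neighbors of $v$, so that $\kappa(v)\le2$ for $v\in U$. If $t$ is a type or $t=0$, we measure $W_t$ by
\[
\mu_t=\sum_{v\in W_t}\bigl(3-\kappa(v)\bigr),\qquad\text{so that}\qquad |W_t|\le\mu_t\le3|W_t|.
\]
A pair that is open in a closed extension of $\sigma$ is also open in $\sigma$. So none of the five sets $W_t$ and measures $\mu_t$ ever grows.

Say that a set $S\subseteq U$ \emph{touches} the vertices of $N[S]$. When all of $S$ becomes colored, every touched vertex of $W_t$ leaves $W_t$ or gains a colored neighbor. Thus $\mu_t$ drops by at least $|N[S]\cap W_t|$.

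A \emph{probe} is a cell or a set of the form $S_a=N[a]\cap U$, where $a$ is any vertex of $G$, colored or not. There are at most $2n$ probes. Let
\[
g_t=\max\{\,|N[S]\cap W_t| \;:\; S\text{ is a probe}\,\}.
\]

\begin{lemma}\label{lem:split}
Let $t$ be a type or $t=0$, and let $g_t>0$. We can compute in polynomial time at most four closed extensions of $\sigma$ such that every solution of $\sigma$ is a solution of one of them, and $\mu_t$ drops by at least $g_t/3$ in each of them.
\end{lemma}
\begin{proof}
Let $S$ be a probe attaining $g_t$. If a single vertex of $S$ touches at least $g_t/3$ vertices of $W_t$, branch on the color of this vertex.

Otherwise, put vertices of $S$ into a set $S'$, one at a time, until $S'$ touches at least $g_t/3$ vertices of $W_t$. At that moment it touches fewer than $2g_t/3$. So $S''=S\setminus S'$ touches more than $g_t/3$. In every solution, all vertices of a probe, with at most one exception, have the same color. Hence $S'$ or $S''$ is monochromatic. We branch on the choice of this set and of its color.

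In either case we close the resulting states and omit those that are discarded.
\end{proof}

For $y\in U$ let $d(y)=|N(y)\cap U|$. For a cell $C$ and a type $t$, let
\begin{itemize}
\item $L(C)$ be the set of vertices joined to a vertex of $C$ by a loose edge;
\item $D_t(C)$ be the set of vertices of $W_t$ that have a colored neighbor which in turn has a neighbor in $C$.
\end{itemize}
The following lemma is the only place where the diameter is used.

\begin{lemma}\label{lem:cover}
Let $C$ be a cell, let $t$ be a type, and let $y\in C\cap W_{\bar t}$. Then
\begin{itemize}
\item[(a)] $|W_t|\le4\,d(y)\,g_t$;
\item[(b)] $|W_t\setminus D_t(C)|\le4\,|L(C)|\,g_t$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $y$ is active, $d(y)\ge1$ and $L(C)\ne\emptyset$. For $x\in W_t$, property (p2) gives a path $y=v_0,v_1,\ldots,v_k=x$ with $0\le k\le3$. \emph{At most one vertex of this path is colored.} For otherwise $k=3$ and $v_1,v_2$ are both colored. By (w1) their colors differ, which contradicts Fact~\ref{fact:closed}(b).

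(a) Take the probes $S_a$ for all $a\in N(y)$, and the probes $S_b$ for all colored neighbors $b$ of uncolored neighbors of $y$. By (w1) and Fact~\ref{fact:closed}(a), there are at most $(d(y)+1)+2d(y)\le4d(y)$ of them. It suffices to show that one of them touches $x$.

If $k\le1$, then $x\in N[y]$, and $y\in S_a$ for any $a\in N(y)$. If $k\ge2$ and $v_2$ is uncolored, then $v_2\in S_{v_1}$ and $x\in N[v_2]$. In the remaining case $v_2$ is colored. Then $k=3$, the vertex $v_1$ is uncolored, and $x\in S_{v_2}$.

(b) Take the probe $C$, the probes $S_z$ for $z\in L(C)$, and the probes $S_b$ for all colored neighbors $b$ of vertices in $L(C)\cup\{y\}$. The vertices of $L(C)\cup\{y\}$ are active, so each has at most one colored neighbor. Hence we have taken at most $2|L(C)|+2\le4|L(C)|$ probes. We show that one of them touches $x$ whenever $x\notin D_t(C)$.

Let $j$ be the largest index with $v_j\in C$. If $j\ge k-1$, then $C$ touches $x$. So assume that $z=v_{j+1}$ is an inner vertex of the path.

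Suppose $z$ is colored. As $x\notin D_t(C)$, the vertex $z$ is not adjacent to $x$. Hence $j=0$ and $k=3$. Then $z$ is the colored neighbor of $y$, we have $v_2\in S_z$, and $S_z$ touches $x$.

Suppose $z$ is uncolored. As $z\notin C$, the edge $v_jz$ is loose, so $z\in L(C)$. If $v_{j+2}$ is uncolored, then it lies in $S_z$, and $S_z$ touches $x$. Otherwise $b=v_{j+2}$ is the colored neighbor of $z$, and $x=v_{j+3}\in S_b$.
\end{proof}

\subsection{The branching rules}

Let $\lambda\ge1$ be an integer. The value $\lambda=1$ is all that is needed for the bound $2^{O(\sqrt n)}$. Starting from a closed state, we grow a search tree by the following rules, with ties broken in a fixed way. The children of a node are closed, and discarded states are omitted.

\begin{description}
\item[(B1)] If $|D_t(C)|>|W_t|/2$ for some cell $C$ and type $t$, branch on the color of $C$.
\item[(B2)] If $0<|W_t|\le n/\lambda^2$ and $32g_t^2\ge|W_t|$ for some type $t$, apply Lemma~\ref{lem:split} to $t$.
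\item[(B3)] If $g_0\ge\lambda\sqrt n$, apply Lemma~\ref{lem:split} to $t=0$.
\end{description}

The rules can be tested and applied in polynomial time. Whenever a rule is applied to a state, the solutions of that state are exactly the solutions of its children. A closed state is \emph{terminal} if no rule applies to it.

\begin{lemma}\label{lem:tree}
The search tree has $2^{O(\sqrt n/\lambda+\log^2n)}$ nodes.
\end{lemma}
\begin{proof}
Consider a path starting at the root. Every step colors a vertex, so there are at most $n$ steps. Recall that the five measures are non-negative integers, are at most $3n$, and never increase.

In an application of (B1) with $t=(c,i)$, call the step to the child in which $C$ has color $\bar c$ \emph{steep}. Each $x\in D_t(C)$ has a colored neighbor $b$ with a neighbor in $C$, and $b$ has color $c$ by (w1). After a steep step, $b$ is an end of a cut edge, so $x$ is colored by Fact~\ref{fact:closed}(b). Thus $\mu_t$ drops by more than $|W_t|/2\ge\mu_t/6$. It follows that the path has $O(\log n)$ steep steps.

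A step of (B2) lowers $\mu_t$ to a value $\mu'_t$ with
\[
\mu_t-\mu'_t\ge\frac{g_t}{3}\ge\frac13\sqrt{\frac{\mu_t}{96}}\ge\frac{\sqrt{\mu_t}}{30},
\qquad\text{and so}\qquad
\sqrt{\mu_t}-\sqrt{\mu'_t}\ge\frac{\mu_t-\mu'_t}{2\sqrt{\mu_t}}\ge\frac1{60}.
\]
Before the first such step for the type $t$ we have $\mu_t\le3n/\lambda^2$. So there are at most $60\sqrt{3n}/\lambda$ of these steps for each of the four types.

A step of (B3) lowers $\mu_0$ by at least $\lambda\sqrt n/3$. So there are at most $9\sqrt n/\lambda$ of these steps.

The path is determined by its length, the positions of its steep steps, and the children chosen in its steps of (B2) and (B3). This leaves $n^{O(\log n)}\cdot4^{O(\sqrt n/\lambda)}$ possibilities.
\end{proof}

\begin{lemma}\label{lem:large}
In a terminal state, let $C$ be a cell containing an active vertex. Then there is a type $s$ with $C\cap W_{\bar s}\ne\emptyset$ and $|W_s|>n/\lambda^2$.
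\end{lemma}
\begin{proof}
Let $T$ be the set of types $r$ with $C\cap W_{\bar r}\ne\emptyset$. This set is not empty. Choose $t\in T$ with $|W_t|$ largest, and $s\in T$ with $g_s$ largest.

By (w2), every vertex of $L(C)$ lies in $N[C]\cap W_r$ for some $r\in T$. As $C$ is a probe, we get $|L(C)|\le4g_s$. Since (B1) does not apply, Lemma~\ref{lem:cover}(b) yields
\[
|W_t|/2\le|W_t\setminus D_t(C)|\le4\,|L(C)|\,g_t\le16g_s^2.
\]
Therefore $32g_s^2\ge|W_t|\ge|W_s|$, and $W_s\ne\emptyset$ by (w3). Since (B2) does not apply, $|W_s|>n/\lambda^2$.
\end{proof}

\begin{lemma}\label{lem:terminal}
For a terminal state $\sigma$, we can construct in polynomial time a 3-CNF formula with at most $48\lambda^7\sqrt n$ variables that is satisfiable if and only if $\sigma$ has a solution. If $\lambda=1$, the formula has no variables.
\end{lemma}
\begin{proof}
Let $F$ consist of the rigid edges and of all pairs of uncolored vertices with three common neighbors. Every solution makes all these pairs monochromatic. If $\lambda=1$, then there are no loose edges by Lemma~\ref{lem:large}, and we apply Lemma~\ref{lem:sat} with $K=\emptyset$.

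For general $\lambda$, put $\Delta=\sqrt n/(4\lambda^3)$. Since (B3) does not apply, $g_s\le g_0<\lambda\sqrt n$ for every type $s$. So by Lemmas~\ref{lem:large} and~\ref{lem:cover}(a), every cell with an active vertex contains a vertex $y$ with $d(y)\ge\Delta$.

Among the uncolored vertices $y$ with $d(y)\ge\Delta$, greedily choose an inclusion-wise maximal set $K$ in which no two vertices have three common neighbors. By maximality, every active vertex is connected to $K$ in the graph $(U,F)$. Thus Lemma~\ref{lem:sat} applies, and it remains to bound $|K|$.

For $a\in U$ let $k(a)=|N(a)\cap K|$. Then
\[
\sum_{a\in U}k(a)\ge|K|\Delta
\qquad\text{and}\qquad
\sum_{a\in U}k(a)^2=\sum_{y\in K}\sum_{y'\in K}|N(y)\cap N(y')\cap U|.
\]
Fix $y\in K$. The term with $y'=y$ equals $d(y)$, which is at most $g_0$. Every other term is at most $2$, and it is non-zero only if the probe $S_y$ touches $y'$. So the inner sum is at most $3g_0$. The Cauchy--Schwarz inequality now gives $|K|^2\Delta^2/n\le3g_0|K|$. Hence $|K|\le3g_0n/\Delta^2\le48\lambda^7\sqrt n$.
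\end{proof}

\subsection{The algorithm and its optimality}

For every edge $ab$ of $G$, color $a$ red and $b$ blue, and close this state. The graph $G$ has a matching cut if and only if one of these states has a solution. Explore the search tree of each of them depth first, and apply Lemma~\ref{lem:terminal} to every terminal state. By Lemma~\ref{lem:tree} we arrive at

\begin{theorem}\label{thm:sqrt}
In graphs of diameter at most $3$ and in bipartite graphs of diameter at most $4$, \MC\ can be solved deterministically in time $2^{O(\sqrt n)}$ and polynomial space.

Moreover, given such a graph $G$ and an integer $\lambda$ with $1\le\lambda\le n$, we can list in time $2^{O(\sqrt n/\lambda+\log^2n)}$ a family of 3-CNF formulas, each with at most $48\lambda^7\sqrt n$ variables, such that $G$ has a matching cut if and only if one of the formulas is satisfiable.
\end{theorem}

According to Theorem~1.1 of the preprint~\cite{OpenAI26}, in the form quoted in~\cite{CJZ26}, 3-SAT with $N\ge20$ variables and $M$ clauses can be solved deterministically in time
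\begin{equation}\label{eq:sat}
(N+M)^{O(1)}\,2^{O(N\log\log N/\sqrt{\log N})}.
\end{equation}

\begin{corollary}\label{cor:faster}
Given the bound~\eqref{eq:sat}, \MC\ can be solved in time $2^{O(\sqrt n/(\log n)^{1/17})}$ in both classes of Theorem~\ref{thm:sqrt}.
\end{corollary}
\begin{proof}
Take $\lambda=\lceil(\log n)^{1/17}\rceil$, and pad the formulas to $N=\lceil48\lambda^7\sqrt n\rceil$ variables. The exponent in~\eqref{eq:sat} is then $O(\sqrt n\,(\log n)^{-3/34}\log\log n)$, which is $O(\sqrt n/\lambda)$.
\end{proof}

For the lower bounds we use the two reductions of Le and Le~\cite[Sections~2 and~3]{LeL19}. In polynomial time, they turn a graph on $n$ vertices into an equivalent instance of diameter $3$ with $n^2+n$ vertices, and a bipartite graph on $n$ vertices into an equivalent bipartite instance of diameter $4$ with $2n^2+n$ vertices. Applied to the graphs of Theorem~\ref{thm:hard}, they produce instances with $O(m^2)$ vertices. Together with Theorem~\ref{thm:hard} itself, this gives the remaining entries of the table in the introduction.

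\begin{corollary}\label{cor:lower}
Assume SH, and let $\delta>0$. Then \MC\ cannot be solved in time $2^{O(n^{1/2-\delta})}$ in either class of Theorem~\ref{thm:sqrt}, and it cannot be solved in time $2^{O(n^{1-\delta})}$ in any class of Theorem~\ref{thm:hard}.
\end{corollary}

\section{Perfect Matching Cut in graphs of diameter 3 and bipartite graphs of diameter 4}\label{sec:pmc}

Call a coloring \emph{perfect} if every vertex has exactly one neighbor of the opposite color. Deciding whether a bipartite graph has a perfect coloring is $\NP$-complete~\cite{LeT22}. In the construction of~\cite{LeL19}, an edge linking two gadgets may or may not be bichromatic. We use two oppositely colored gadgets for each vertex, so that every linking vertex is on exactly one bichromatic edge.

Let $G$ be a bipartite graph with bipartition $(V_1,V_2)$ and at least three vertices. For every $v\in V$ and every sign $s\in\{+,-\}$, take a biclique $S_v^s$ whose $i$th side is $\{q^{s,i}_{v,w}\mid w\in V\}$, for $i=1,2$. If $v\in V_i$, add $v$ itself to the $i$th side of $S_v^+$. The graph $G'$ consists of these bicliques, the edges of $G$, and the edges
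\[
q^{s,i}_{v,w}\;q^{s',3-i}_{w,v}\qquad\text{for all }(v,s)\ne(w,s')\text{ and }i\in\{1,2\}.
\]
Let $G''$ arise from $G'$ by completing every $S_v^s$ to a clique.

\begin{lemma}\label{lem:pmcdiam}
$G'$ is bipartite of diameter at most $4$, and $G''$ has diameter at most~$3$.
\end{lemma}
\begin{proof}
Every edge of $G'$ joins a first side to a second side, so $G'$ is bipartite. For any two bicliques $S$ and $S'$, some edge joins the second side of $S$ to the first side of $S'$. Hence every vertex on the first side of $S$ is within distance $3$ of every vertex on the second side of $S'$, and the diameter is at most $4$. The vertex set of $G''$ is covered by cliques, any two of which are joined by an edge. So its diameter is at most $3$.
\end{proof}

\begin{lemma}\label{lem:pmcequiv}
Each of $G'$ and $G''$ has a perfect coloring if and only if $G$ has one.
\end{lemma}
\begin{proof}
In a perfect coloring of $G'$ or $G''$, every $S_v^s$ is monochromatic by Fact~\ref{fact:mono}. The neighbors of $v$ outside $S_v^+$ are precisely its neighbors in $G$. So the restriction to $G$ is perfect.

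Conversely, given a perfect coloring of $G$, give $S_v^+$ the color of $v$ and $S_v^-$ the opposite color. Each $v\in V$ keeps its unique neighbor of the opposite color. A vertex $q^{s,i}_{v,v}$ has exactly one neighbor outside $S_v^s$, and this neighbor has the opposite color. For $w\ne v$, a vertex $q^{s,i}_{v,w}$ has exactly two neighbors outside $S_v^s$, one in $S_w^+$ and one in $S_w^-$. One of them is red and the other is blue. So the coloring is perfect in both graphs.
\end{proof}

Lemmas~\ref{lem:pmcdiam} and~\ref{lem:pmcequiv} yield

\begin{theorem}\label{thm:pmc}
\PMC\ is $\NP$-complete in graphs of diameter at most $3$ and in bipartite graphs of diameter at most $4$.
\end{theorem}

Both bounds are best possible unless $\mathsf{P}=\NP$, by the algorithms in~\cite{LPR23,Lucke25}.

\section{Concluding remarks}\label{sec:con}

For every bound on the radius and the diameter, in general and in bipartite graphs, we now know whether \MC\ is polynomial or $\NP$-complete. Assuming SH, we also know the optimal power of $n$ in the exponent in every hard case. In bipartite graphs of radius~$3$ and diameter~$4$ the problem is easy, although finding a smallest matching cut there is $\NP$-hard~\cite{LMO}.

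We have not tried to optimize the constant in Theorem~\ref{thm:sqrt} or the degree of the polynomial in Theorem~\ref{thm:poly}. The factor $\lambda^7$ in Theorem~\ref{thm:sqrt} means that only part of a saving for 3-SAT is passed on to \MC. A positive answer to the first question below would remove this loss.

\smallskip\noindent
\textbf{Open Question 1:} Is there a polynomial-time reduction from \MC\ in $n$-vertex graphs of diameter $3$ to 3-SAT with $O(\sqrt n)$ variables?

\smallskip\noindent
\textbf{Open Question 2:} Is \PMC\ $\NP$-complete in bipartite graphs of radius $3$?

\begin{thebibliography}{99}

\bibitem{BJ08} M. Borowiecki, K. Jesse-J\'ozefczyk, Matching cutsets in graphs of diameter 2, Theoretical Computer Science 407 (2008) 574--582.

\bibitem{CJZ26} S. Chen, T. Jiang, Y. Zhu, Subexponential-time exact-one hitting set, arXiv:2611.00994 (2026).

\bibitem{Chvatal84} V. Chv\'atal, Recognizing decomposable graphs, J. Graph Theory 8 (1984) 51--53.

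\bibitem{DavPut} M. Davis, H. Putnam, A computing procedure for quantification theory, J. ACM 7 (1960) 201--215.

\bibitem{DPR22} M. D\k{e}bski, M. Piecyk, P. Rz\k{a}\.zewski, Faster 3-coloring of small-diameter graphs, arXiv:2104.13860 (2021).

\bibitem{Graham} R.L. Graham, On primitive graphs and optimal vertex assignments, Ann. N.Y. Acad. Sci. 175 (1970) 170--186.

\bibitem{GKS26} C. Groenland, H. Koerts, S. Spirkl, Faster 3-colouring algorithm for graphs of diameter 3, arXiv:2601.13072 (2026).

\bibitem{KKL20} C. Komusiewicz, D. Kratsch, V.B. Le, Matching cut: Kernelization, single-exponential time FPT, and exact exponential algorithms, Discrete Applied Mathematics 283 (2020) 44--58.

\bibitem{KratschL16} D. Kratsch, V.B. Le, Algorithms solving the Matching Cut problem, Theoretical Computer Science 609 (2016) 328--335.

\bibitem{AfterETH} M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi, After ETH: Foundations of subexponential parameterized algorithms, arXiv:2612.03668 (2026).

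\bibitem{LeL19} H.-O. Le, V.B. Le, A complexity dichotomy for Matching Cut in (bipartite) graphs of fixed diameter, Theoretical Computer Science 770 (2019) 69--78.

\bibitem{LLPR} V.B. Le, F. Lucke, D. Paulusma, B. Ries, Maximizing matching cuts, arXiv:2312.12960 (2023).

\bibitem{LeT22} V.B. Le, J.A. Telle, The perfect matching cut problem revisited, Theoretical Computer Science 931 (2022) 117--130.

\bibitem{Lucke25} F. Lucke, Matching Cut and variants on bipartite graphs of bounded radius and diameter, arXiv:2501.08735 (2025).

\bibitem{LMO} F. Lucke, J. Marchand, J. Olbrich, Finding minimum matching cuts in $H$-free graphs, arXiv:2502.18942 (2025).

\bibitem{LPR22} F. Lucke, D. Paulusma, B. Ries, On the complexity of matching cut for graphs of bounded radius and $H$-free graphs, Theoretical Computer Science 936 (2022) 33--42.

\bibitem{LPR23} F. Lucke, D. Paulusma, B. Ries, Finding matching cuts in $H$-free graphs, Algorithmica 85 (2023) 3290--3322.

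\bibitem{LPR24} F. Lucke, D. Paulusma, B. Ries, Dichotomies for Maximum Matching Cut: $H$-freeness, bounded diameter, bounded radius, arXiv:2304.01099 (2023).

\bibitem{MS16} G.B. Mertzios, P.G. Spirakis, Algorithms and almost tight results for 3-colorability of small diameter graphs, Algorithmica 74 (2016) 385--414.

\bibitem{SH26} MIT Hardness Group, J. Brunner, E.D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch, ETH is dead, long live SH, arXiv:2611.02650 (2026).

\bibitem{OpenAI26} OpenAI, preprint on subexponential-time counting for CNF formulas of fixed width (2026); cited after~\cite{CJZ26}.

\bibitem{StearnsH90} R.E. Stearns, H.B. Hunt III, Power indices and easier hard problems, Mathematical Systems Theory 23 (1990) 209--225.

\end{thebibliography}
\end{document}
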